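# A short proof of the face theorem for admissible sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Yu described the fibres of the Pappas–Rapoport face map in terms of admissible sets of Levi subgroups, and proved that the map is surjective at every parahoric level. We give a short proof of these results, in the same generality, using only textbook facts about Bruhat order. The proof also gives a formula: the face attached to an admissible element $w$ is the one whose relative interior contains $w(e)-e$, for any point $e$ of the base alcove.

## 1. Introduction

Fix a reduced based root datum with coweight lattice $X_*$, roots $\Phi\supset\Phi^+\supset\Pi$ and Weyl group $W_0$. Put $V=X_*\otimes\mathbb R$ and $\tilde W=X_*\rtimes W_0$. Let $\mu$ be any dominant coweight, and let $P\subset V$ be the convex hull of $W_0\mu$. Using the Bruhat order on $\tilde W$, define

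$$\Lambda(w)=\{\nu\in W_0\mu : w\le t^\nu\},\qquad \mathrm{Adm}=\{w\in\tilde W:\Lambda(w)\neq\emptyset\}.$$

The *face map* sends $w\in\mathrm{Adm}$ to the smallest face $\nabla(w)$ of $P$ containing $\Lambda(w)$. Faces are always closed and nonempty.

### Previous results

Pappas and Rapoport [PR, §4.1] introduced $\nabla$, identified it with the map induced by their divisor map on the local model, and conjectured that it is surjective.

Yu [Yu] attached to each face $F$ the admissible set $\mathrm{Adm}_F$ of a Levi subgroup and proved that

$$\mathrm{Adm}_F=\{w\in\mathrm{Adm}:\Lambda(w)\subset F\}.$$

From this Yu deduced the fibres of $\nabla$, its surjectivity, and the parahoric analogues [Yu, Theorems 3.1, 3.4 and 5.3]. That is the only proof I know of. It uses four outside results:

- the Haines–He description of $\mathrm{Adm}$ by obtuse cones [HH, Theorem 1.3], both for $\tilde W$ and for the Levi subgroups;
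- a proposition from the work of He, Schremmer and Yu on shellability [HSY, Proposition 3.14];
- Dyer's comparison of Bruhat orders for reflection subgroups [Dy];
- Maxwell's classification of the faces of $P$ [Ma], including canonical representatives of faces in the parahoric case.

### What is new

The proof below needs none of these four results, and it assumes no result about admissible sets. The idea is to describe a face as the locus where a linear form $\chi$ takes its maximum $c$ on $P$, and to add two equivalent conditions to Yu's theorem:

$$\chi\circ w=\chi+c,\qquad\qquad w(e)-e\in F.$$

The second condition passes upward along Bruhat chains and forces each such chain to be a chain in the Levi subgroup. This replaces the comparison of obtuse cones. The first condition passes downward by linear algebra. It is also visibly constant on the relevant double cosets, which gives the parahoric case. I have not seen these two characterizations, or the resulting formula for $\nabla$, stated elsewhere.

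Three ingredients have earlier sources, and all three are proved here.

- The segment computation in Lemma 2 is the one Kottwitz and Rapoport use to show that admissible elements are permissible [KR, §11]. It also occurs in [Yu, Lemma 4.2], a variant of [GHN, Lemma 4.12].
- Descending induction using two upward reflections is Yu's idea.
- The two translations above an element of colength one, used in Lemma 3, were described by Haines; see [GL, §3].

## 2. Definitions and statement

### Bruhat order

The group $\tilde W$ acts on $V$ by $t^\lambda z(v)=zv+\lambda$. Write $\bar w\in W_0$ for the linear part of $w$, so that $wt^\nu w^{-1}=t^{\bar w\nu}$.

An *affine root* is a function $a=\alpha+k$ on $V$, with $\alpha\in\Phi$ and $k\in\mathbb Z$. Its zero set is a *wall*. Put $a^\vee=\alpha^\vee$. The reflection in this wall is $s_a(v)=v-a(v)a^\vee$. Hence every linear form $\chi$ on $V$ satisfies

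$$\chi\circ s_a=\chi-\chi(a^\vee)\,a. \tag{1}$$

Fix any point $e$ of the base alcove $\{v: 0<\alpha(v)<1\text{ for all }\alpha\in\Phi^+\}$, and put

$$d(w)=we-e.$$

The length $\ell(w)$ is the number of walls separating $e$ from $we$. In particular, all $t^\nu$ with $\nu\in W_0\mu$ have the same length $N=\sum_{\alpha\in\Phi^+}|\alpha(\mu)|$. They are the maximal elements of $\mathrm{Adm}$. We draw an *arrow*

$$w\xrightarrow{\,a\,}s_aw\qquad\text{when } a(e)>0\text{ and }a(we)>0.$$

We use the following standard facts.

- **(B1)** For a reflection $s$, there is an arrow $w\to sw$ if and only if $\ell(sw)>\ell(w)$. Thus $w\le v$ if and only if a chain of arrows leads from $w$ to $v$. Each coset of the affine Weyl group in $\tilde W$ has a least element, its element of length zero. See [Hu, Chapters 4 and 5].
- **(B2)** If $w<v$ and $\ell(v)\ge\ell(w)+2$, there are two distinct elements $u$ with $w\to u\le v$. Indeed, in any Coxeter group Bruhat intervals are graded by length, and an interval of length two has two middle elements [BB, Theorem 2.2.6 and Lemma 2.7.3].

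### Faces and their admissible sets

For a linear form $\chi$ on $V$, let $F_\chi$ be the set of points of $P$ where $\chi$ is maximal. The faces of $P$ are exactly these sets, and $F_\chi$ is the convex hull of $W_0\mu\cap F_\chi$.

Let $\Phi_\chi=\{\alpha\in\Phi:\chi(\alpha^\vee)=0\}$, with positive roots $\Phi_\chi\cap\Phi^+$ and Weyl group $W_\chi$. Let $\le_\chi$ be the Bruhat order of the extended affine Weyl group $X_*\rtimes W_\chi$. Its base alcove contains $e$. So by (B1) for $\Phi_\chi$,

$$\le_\chi\ \text{ is generated by the arrows }\xrightarrow{\,a\,}\text{ with }\chi(a^\vee)=0. \tag{2}$$

Define

$$\mathrm{Adm}_\chi=\{w\in X_*\rtimes W_\chi: w\le_\chi t^\nu\text{ for some }\nu\in W_0\mu\cap F_\chi\}.$$

By (2), $\mathrm{Adm}_\chi\subset\mathrm{Adm}$.

These are exactly Yu's sets, which are indexed by a subset $I\subset\Pi$ and a minimal coset representative $z$ for $W_0/W_I$. To compare them, take $\chi=\eta\circ z^{-1}$, where $\eta(\alpha^\vee)$ is zero for $\alpha\in I$ and positive for $\alpha\in\Pi\setminus I$. Every pair $(z,I)$ gives such a form, and every linear form arises in this way. Then $\Phi_\chi=z\Phi_I$ and

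$$W_0\mu\cap F_\chi=zW_I\mu=W_\chi(z\mu). \tag{3}$$

To check (3), we may assume $z=1$. The left side is nonempty and $W_I$-stable. Each $W_I$-orbit in it contains a point $\nu$ with $\alpha(\nu)\ge0$ for all $\alpha\in I$. For $\alpha\in\Pi\setminus I$, the inequality $\eta(s_\alpha\nu)\le\eta(\nu)$ also gives $\alpha(\nu)\ge0$. So $\nu$ is dominant, and $\nu=\mu$.

Thus $F_\chi$ and $\mathrm{Adm}_\chi$ are the sets denoted $\mathcal F_{z,I}$ and $\mathrm{Adm}(\mu)_{z,I}$ in [Yu].

**Theorem 1.** *Let $\chi$ be a linear form on $V$, let $F=F_\chi$, and let $c=\max_P\chi$. For $w\in\mathrm{Adm}$, the following are equivalent.*

- **(a)** $w\in\mathrm{Adm}_\chi$.
- **(b)** $\chi\circ w=\chi+c$ *as functions on $V$.*
- **(c)** $d(w)\in F$.
- **(d)** $\Lambda(w)\subset F$.

The equivalence of (a) and (d) is [Yu, Theorem 3.1].

## 3. Proof of Theorem 1

**Lemma 2.** *Let $w\in\mathrm{Adm}$. Then $d(w)\in P$. If moreover $d(w)\in F$ and $w\xrightarrow{\,a\,}w'$ with $w'\in\mathrm{Adm}$, then $\chi(a^\vee)=0$ and $d(w')\in F$.*

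*Proof.* For any arrow $w\xrightarrow{\,a\,}w'$ we have

$$d(w')=d(w)-a(we)\,a^\vee,\qquad \bar s_a\,d(w')=we-s_ae=d(w)+a(e)\,a^\vee .$$

Both $a(e)$ and $a(we)$ are positive. So $d(w)$ is an interior point of the segment from $d(w')$ to $\bar s_a d(w')$, and this segment has direction $a^\vee$.

Now $d(t^\nu)=\nu$, and $P$ is convex and $W_0$-stable. The first claim follows by induction along a chain of arrows from $w$ to some $t^\nu$.

In the second claim, the segment lies in $P$, and $\chi$ takes its maximum $c$ at an interior point of the segment. Hence $\chi=c$ on the whole segment. ∎

**Lemma 3.** *Every non-maximal $w\in\mathrm{Adm}$ has arrows to two distinct elements of $\mathrm{Adm}$.*

*Proof.* Take $\nu\in\Lambda(w)$. If $\ell(w)\le N-2$, apply (B2) to $w<t^\nu$.

Otherwise there is an arrow $w\xrightarrow{\,a\,}t^\nu$, say with $a=\alpha+k$. The reflection $s=ws_aw^{-1}$ satisfies

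$$sw=ws_a=s_at^\nu s_a=t^{s_\alpha\nu}.$$

This element has length $N>\ell(w)$, so $w\to t^{s_\alpha\nu}$ by (B1). Finally, $s_\alpha\nu\neq\nu$, because $\alpha(\nu)=a(t^\nu e)-a(e)=-a(we)-a(e)<0$. ∎

*Proof of Theorem 1.*

**(a) ⇒ (b).** By (2), $w=s_{a_1}\cdots s_{a_r}t^\nu$ with all $\chi(a_i^\vee)=0$ and $\chi(\nu)=c$. Now apply (1).

**(b) ⇒ (c).** Evaluating at $e$ gives $\chi(d(w))=c$, and $d(w)\in P$ by Lemma 2.

**(c) ⇒ (a) and (d).** Take any $\nu\in\Lambda(w)$ and any chain of arrows from $w$ to $t^\nu$. Apply Lemma 2 to each arrow in turn. It shows that $\nu=d(t^\nu)\in F$, which gives (d). It also shows that every label $a$ in the chain has $\chi(a^\vee)=0$. So $w\le_\chi t^\nu$ by (2), which gives (a).

**(d) ⇒ (b).** We use descending induction on $\ell(w)$. If $w=t^\nu$ is maximal, then $\nu\in F$ and (b) is clear.

Otherwise Lemma 3 gives distinct admissible elements $s_aw$ and $s_bw$ above $w$. Their sets $\Lambda$ are contained in $\Lambda(w)\subset F$, so by induction

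$$\chi\circ s_a\circ w=\chi+c=\chi\circ s_b\circ w.$$

Cancelling $w$ and using (1), we get $\chi(a^\vee)\,a=\chi(b^\vee)\,b$. The functions $a$ and $b$ have different walls, so they are linearly independent. Hence $\chi(a^\vee)=0$, and $\chi\circ w=\chi\circ s_a\circ w=\chi+c$. ∎

## 4. Fibres and surjectivity

By Theorem 1, $\mathrm{Adm}_\chi$ depends only on the face $F=F_\chi$. Denote it by $\mathrm{Adm}_F$, and define its *interior* by

$$\mathrm{Adm}_F^\circ=\mathrm{Adm}_F\setminus\bigcup_{E\subsetneq F}\mathrm{Adm}_E,$$

where $E$ runs over faces.

**Corollary 4.** *For every face $F$ of $P$,*

$$\nabla^{-1}(F)=\mathrm{Adm}^\circ_F=\{w\in\mathrm{Adm}: we-e\text{ lies in the relative interior of }F\},$$

*and this set is nonempty. Hence $\mathrm{Adm}=\bigsqcup_F\mathrm{Adm}_F^\circ$, and $\nabla$ is surjective.*

*Proof.* For $w\in\mathrm{Adm}$ and any face $E$, Theorem 1 gives

$$\nabla(w)\subset E\iff w\in\mathrm{Adm}_E\iff d(w)\in E.$$

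Requiring this for $E=F$ and for no smaller face gives the two equalities.

Write $F=F_\chi$. By (3), the elements $t^\nu$ with $\nu\in W_0\mu\cap F$ lie in a single coset of the affine Weyl group $\mathbb Z\Phi_\chi^\vee\rtimes W_\chi$. Let $\tau$ be the least element of this coset for $\le_\chi$. Then $\tau\in\mathrm{Adm}_F$, so $\nabla(\tau)\subset F$. By (2), $\Lambda(\tau)$ contains $W_0\mu\cap F$. Therefore $\nabla(\tau)=F$. ∎

This completes the proof of all four parts of [Yu, Theorem 0.1].

## 5. Parahoric level

Let $K$ be a set of simple affine roots such that $W_K=\langle s_a:a\in K\rangle$ is finite. Write $[w]=W_KwW_K$. We need one more standard fact (see, for example, [KR]).

- **(B3)** Each double coset $[w]$ has a least element $w_{\min}$. The Bruhat order on double cosets satisfies $[w]\le[v]\iff w_{\min}\le v$.

Let $\pi:V\to V_K=V/\operatorname{span}\{a^\vee:a\in K\}$ be the projection. Put $P_K=\pi(P)$ and $\mathrm{Adm}_K=\{[w]:w\in\mathrm{Adm}\}$. For $w\in\mathrm{Adm}$, let $\nabla_K[w]$ be the smallest face of $P_K$ containing

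$$\Lambda_K[w]=\{\pi(\nu):\nu\in W_0\mu,\ [w]\le[t^\nu]\}=\pi(\Lambda(w_{\min})).$$

Let $F'$ be a face of $P_K$, and let $F=P\cap\pi^{-1}(F')$. Choose a linear form on $V_K$ whose maximum locus on $P_K$ is $F'$, and let $\chi$ be its pullback to $V$. Then $F=F_\chi$ is a face of $P$, and $\pi(F)=F'$.

Define $\mathrm{Adm}_{K,F'}=\{[w]:w\in\mathrm{Adm}_F\}$. Its interior $\mathrm{Adm}^\circ_{K,F'}$ is obtained by removing the sets $\mathrm{Adm}_{K,E'}$ for all faces $E'\subsetneq F'$.

**Theorem 5.** *With this notation, the following hold.*

1. *The preimage of $\mathrm{Adm}_{K,F'}$ in $\mathrm{Adm}$ is $\mathrm{Adm}_F$.*
2. $\mathrm{Adm}_{K,F'}=\{[w]\in\mathrm{Adm}_K:\Lambda_K[w]\subset F'\}$.
3. *For $w\in\mathrm{Adm}$, the face $\nabla_K[w]$ is the smallest face of $P_K$ containing $\pi(\nabla(w))$. It is also the smallest face containing the point $\pi(we-e)$.*
4. *For $w\in\mathrm{Adm}$, the preimage of $\nabla_K[w]$ in $P$ is $\nabla(w_{\min})$.*
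5. $\nabla_K^{-1}(F')=\mathrm{Adm}^\circ_{K,F'}=\{[w]:w\in\mathrm{Adm}_F^\circ\}$.

*Consequently, $\nabla_K$ is surjective and $\mathrm{Adm}_K=\bigsqcup_{F'}\mathrm{Adm}^\circ_{K,F'}$.*

This contains [Yu, Theorem 5.3 and Proposition 5.4].

*Proof.* **Part 1.** We have $\chi(a^\vee)=0$ for $a\in K$. By equation (1), $\chi\circ u=\chi$ for all $u\in W_K$. So condition (b) of Theorem 1 depends only on $[w]$.

**Parts 2 and 3.** For $w\in\mathrm{Adm}$, Theorem 1 and part 1 give

$$\Lambda_K[w]\subset F'\iff\Lambda(w_{\min})\subset F\iff w_{\min}\in\mathrm{Adm}_F\iff w\in\mathrm{Adm}_F.$$

This proves part 2. By Theorem 1, the last condition is equivalent to $\pi(\nabla(w))\subset F'$, and also to $\pi(d(w))\in F'$. Since $F'$ is arbitrary, part 3 follows.

**Part 4.** Put $E=\nabla(w_{\min})$. For $u\in W_K$ we have $[t^{\bar u\nu}]=[ut^\nu u^{-1}]=[t^\nu]$. By (B3), $\bar u$ therefore preserves $\Lambda(w_{\min})$, and so it preserves $E$.

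Write $E=F_\psi$. Each form $\psi\circ\bar u$ has maximum locus $E$ on $P$, and hence so does $\sum_{u\in W_K}\psi\circ\bar u$. This sum is invariant under $\bar s_a$ for $a\in K$, so it vanishes on these $a^\vee$ and descends to $V_K$. Thus $\pi(E)$ is a face of $P_K$ whose preimage in $P$ is $E$. Part 3, applied to $w_{\min}$, gives $\pi(E)=\nabla_K[w]$.

**Part 5.** The first equality follows from part 2. For the second, recall that $\mathrm{Adm}_F^\circ=\nabla^{-1}(F)$. If $\nabla(w)=F$, then $\nabla_K[w]=F'$ by part 3. Conversely, if $\nabla_K[w]=F'$, then $\nabla(w_{\min})=F$ by part 4.

Finally, the fibres of $\nabla_K$ partition $\mathrm{Adm}_K$, and they are nonempty by part 5 and Corollary 4. ∎
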